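# The universal mass deformation of a logahoric Hitchin system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kydonakis and Zhao constructed mass deformations of logahoric Hitchin systems on the open set where the underlying torsor is regularly stable. We extend their three main theorems to the whole moduli space and prove a converse. For every nilpotent residue orbit, one explicit mass family is universal among all conical deformations of the Hitchin system. It is determined by birational induction, which need not agree with the sheets through the orbit. The converse holds for every simple group of rank at least three in every genus at least two, and in further cases given by an explicit inequality.

## 1. Introduction

### Setting

Let $X$ be a smooth complex projective curve of genus $g$, let $D\subset X$ be finite, and let $G$ be connected and semisimple with maximal torus $T$. Rational weights $\theta=(\theta_x)_{x\in D}$ define a parahoric group scheme $\mathcal G_\theta$. Let $L=\prod_xL_x$ be the product of its reductive quotients, and identify $\mathfrak l$ with $\mathfrak l^*$.

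Fix a connected component $\mathrm{Bun}$ of the stack of $\mathcal G_\theta$-torsors, of dimension $n$. We use the following notation.

- $\mathcal H$ is the stack of pairs $(E,\varphi)$ with $E\in\mathrm{Bun}$ and $\varphi\in H^0(\operatorname{ad}E\otimes K_X(D))$.
- $\mathcal H^s(\mathbb O)$ is the stack of stable pairs with residue in an orbit $\mathbb O\subset\mathfrak l$.
- $\mathcal M$ is the moduli space of semistable pairs, and $h:\mathcal M\to\mathbf A=\bigoplus_iH^0(K_X(D)^{d_i})$ is the Hitchin map.
- $\mathcal B$ is the moduli space of *regularly stable* torsors, meaning stable torsors with automorphism group $Z(G)$.

For a parabolic $P\subset L$ with Levi factor $M$, write $\mathfrak u$ for the nilradical and $\mathfrak z$ for the centre of $\mathfrak m$. Call $m\in\mathfrak z$ *regular* if its centralizer in $L$ is $M$.

### Previous results

Kydonakis and Zhao [KZ] prove three theorems on the locus $E\in\mathcal B$.

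- **A.** The symplectic leaves are the loci of fixed residue orbit.
- **B.** A nilpotent orbit $\mathbb O_M=M\cdot e$ gives a smooth symplectic family $\widetilde{\mathcal L}\to\mathfrak z$. Its regular fibres are the leaves with residue $m+e$. An open part of its zero fibre covers the leaf of the induced orbit.
- **C.** The fibres are diffeomorphic to one manifold $Y$, and $[\Omega_m]=\langle m,c\rangle$. Up to a nonzero constant, $c$ is the characteristic class of the tautological $M/[M,M]$-bundle.

The description of leaves by residues, up to connectedness, goes back to Bottacin and Markman; see also [BGM]. On the whole moduli space, the strongest results I know are these.

- Lee and Lee [LL] prove irreducibility of the stable fixed-orbit loci for $\mathrm{GL}_r$, assuming that generic weights exist.
- Dimakis, Fredrickson and Yae [DFY] prove affine variation of periods for parabolic $\mathrm{SL}_r$-Higgs bundles with generic parameters and scalar graded residues.
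- Baraglia, Kamgarpour and Varma [BKV] treat zero residue for simple, simply connected $G$ and $g\ge2$.

Namikawa [N2] and Losev [Lo] classified the graded Poisson deformations of normalized nilpotent orbit closures. Their theory concerns affine cones and their partial resolutions, so it does not cover Hitchin systems. I know of no earlier classification for tame Hitchin systems.

### New results

Let $r$ be the smallest rank of a simple factor of $G$. Put
$$\eta_x=\min_{\alpha\text{ root}}\operatorname{dist}(\alpha(\theta_x),\mathbb Z),\qquad \gamma=g-1+\sum_x\eta_x,\qquad \delta=\lceil\gamma r\rceil .$$
**We assume $\gamma\ge1$ throughout.** This is automatic for $g\ge2$. It also allows genus $0$ and $1$ with enough Iwahori points.

**Theorem 1.** The residue map $\mathcal H\to[\mathfrak l/L]$ is flat and surjective. Its fibres are integral local complete intersections, and they are normal if $\delta\ge2$.

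For every orbit $\mathbb O$, the stack $\mathcal H^s(\mathbb O)$ is nonempty, smooth and irreducible of dimension $2n+\dim\mathbb O$. These are exactly the symplectic leaves of the stable locus. In each of them, the complement of the leaf of [KZ] has codimension at least $\delta$.

**Theorem 2.** The family $\widetilde{\mathcal L}$ is open and fibrewise dense in a flat family $\widetilde{\mathcal M}\to\mathfrak z$ with integral fibres, which is projective over $\mathbf A\times\mathfrak z$.

(a) Forgetting the parabolic reduction gives a projective map $\widetilde{\mathcal M}\to\mathcal M\times\mathfrak z$. For regular $m$, the map of stacks is a symplectic isomorphism over all of $\mathcal H^s(L\cdot(m+e))$. For $m=0$, it is a finite étale symplectic cover, of generalized Springer degree, over all of $\mathcal H^s(\operatorname{Ind}\mathbb O_M)$.

(b) Suppose $\delta\ge2$. The whole stable locus with Levi residue in $m+\mathbb O_M$ has second cohomology $H^2(Y,\mathbb C)$ and symplectic class $\langle m,c\rangle$. The period map $m\mapsto\langle m,c\rangle$ is injective.

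For the main theorem, fix a nilpotent orbit $\mathbb O\subset\mathfrak l$. Let $\mathcal M_{\mathbb O}$ be the normalization of the closure of its leaf in $\mathcal M$. Scaling $\varphi$ gives a $\mathbb G_m$-action for which the Poisson bracket has degree $-1$.

Let $S=\bigoplus_{k\ge0}S_k$ be a finitely generated algebra with $S_0=\mathbb C$.

- A *graded Poisson deformation* over $S$ is a flat Poisson $S$-scheme $\mathcal Y$ with a compatible $\mathbb G_m$-action, a bracket of degree $-1$, and an equivariant Poisson identification of its central fibre with $\mathcal M_{\mathbb O}$.
- It is a *conical deformation of the Hitchin system* if $h$ extends to an equivariantly projective map $\mathcal Y\to\mathbf A\times\operatorname{Spec}S$. This means that the map factors through an equivariant closed embedding in $\mathbb P^k\times\mathbf A\times\operatorname{Spec}S$.

An induction is *birational* if its generalized Springer degree is one. An orbit is *birationally rigid* if it is not birationally induced from a proper Levi. By [Lo, §4.3], $\mathbb O$ is birationally induced from a birationally rigid pair $(\mathfrak m,\mathbb O_M)$, unique up to conjugacy. Put
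$$N_M=\operatorname{Spec}\mathbb C[\mathbb O_M],\qquad W=N_L(M,\mathbb O_M)/M,$$
$$\widetilde Z=L\times^P(\mathfrak z\times N_M\times\mathfrak u),\qquad \mathcal Z=\operatorname{Spec}\mathbb C[\widetilde Z]^W .$$
The *mass family* $\mathcal M(\mathcal Z)\to\mathfrak z/W$ is the moduli space of semistable pairs with a lift of the residue to $\mathcal Z$. Its central fibre is $\mathcal M_{\mathbb O}$. Its fibre at a regular $m$ is the normalized closure of the leaf with residue $m+e$.

**Theorem 3 (main theorem).** Suppose $\mathfrak g$ is simple and $\delta\ge3$.

(a) If $\dim_{\mathbb C}S<\infty$, graded Poisson deformations of $\mathcal M_{\mathbb O}$ have no nontrivial automorphisms. They are classified, functorially in $S$, by equivariant maps
$$(\mathbf m,\hbar):\operatorname{Spec}S\to\mathfrak z/W\times\mathbb A^1,$$
where $\mathfrak z$ and $\mathbb A^1$ have weight one. Those with $\hbar=0$ are the pullbacks of the mass family.

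(b) The Hitchin map extends to such a deformation if and only if $\hbar=0$.

(c) For arbitrary $S$, every conical deformation of the Hitchin system is isomorphic, as a graded Poisson deformation, to the pullback of the mass family along a unique equivariant map $\operatorname{Spec}S\to\mathfrak z/W$.

The condition $\delta\ge3$ holds for $g\ge2$ in rank at least three, for $g\ge3$ in rank two, and for $g\ge4$ in rank one. The parameter $\hbar$ twists by a determinant line bundle. Deformations of the curve have weight zero and are not part of this classification. We make no claim when $\gamma<1$, a range which [KZ], [LL] and [DFY] allow.

## 2. The moduli spaces

Let $\mathcal X$ be the orbicurve with isotropy of order $n_x$ at $x$, where $n_x\theta_x$ is integral. If $g=0$, then $\gamma\ge1$ forces at least four orbifold points. Thus in every case $\mathcal X=[\widetilde X/\Gamma]$ for a smooth curve $\widetilde X$ and a finite group $\Gamma$.

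We use the standard dictionary [BS, KSZ]. A parahoric torsor is a $G$-bundle on $\mathcal X$ with local monodromies $\tau_x=e^{2\pi i\theta_x}$, together with reductions at the points $x$ from $Z_G(\tau_x)$ to its identity component $L_x$. Forgetting these reductions is finite étale.

A pair is stable if $\deg E_Q(\mathfrak g/\mathfrak q)>0$ for every $\varphi$-invariant reduction on $\mathcal X$ to a maximal parabolic $Q$. It is semistable if these degrees are $\ge0$. By uniqueness of the Harder–Narasimhan reduction, semistability can be tested on $\widetilde X$.

**Lemma 2.1.** The semistable stack has a good moduli space $\mathcal M$, projective over $\mathbf A$.

*Proof.* The stack $\widetilde{\mathcal H}$ of semistable logarithmic $G$-Higgs bundles on $\widetilde X$ has a quasi-projective good moduli space with proper Hitchin map [HZ, AHH]. Put $\mathcal S=[\widetilde{\mathcal H}/\Gamma]$. Equivariant objects are sections of $\mathcal S\to B\Gamma$, so $\mathcal H^{ss}$ is finite over $\operatorname{Map}(B\Gamma,\mathcal S)$.

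Étale locally on its good moduli space, $\mathcal S=[V/H]$ with $V$ affine and $H$ reductive [AHR]. There the mapping stack is $\coprod_\rho[V^\rho/Z_H(\rho)]$, over the finitely many conjugacy classes of homomorphisms $\rho:\Gamma\to H$. It is affine over $[V/H]$, and each map $V^\rho/\!/Z_H(\rho)\to V/\!/H$ is finite by Luna's theorem [Lu]. Hence $\mathcal M$ exists and is finite over the moduli space of $\mathcal S$, and so over that of $\widetilde{\mathcal H}$. ∎

As usual, stable pairs have finite automorphism groups, and each is the only point in its fibre over $\mathcal M$.

Let $\mathrm{Bun}^+\to\mathrm{Bun}$ be the $L$-torsor of level structures. Then $\mathcal H=[T^*\mathrm{Bun}^+/L]$, and the residue is the moment map [KZ1]. For an $L/Z(G)$-scheme $Z$ with an equivariant map $\nu:Z\to\mathfrak l$, put
$$\mathcal H(Z)=[(T^*\mathrm{Bun}^+\times_{\mathfrak l}Z)/L].$$
If $Z$ is affine of finite type, the semistable part has a good moduli space $\mathcal M(Z)$. If $Z$ is finite over $\mathfrak l\times Z'$, with trivial action on $Z'$, then $\mathcal M(Z)$ is finite over $\mathcal M\times Z'$ [Al].

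Let $j:U(Z)\hookrightarrow\mathcal M(Z)$ be the open part over $\mathcal B$. By the computation in [KZ, Appendix D], a level structure over an étale chart $V\to\mathcal B$ gives
$$U(Z)|_V=T^*V\times Z.$$
Changing it by $a:V\to L/Z(G)$ acts by
$$(p,z)\longmapsto\bigl(p+\langle\nu(z),da\,a^{-1}\rangle,\ a^{-1}z\bigr).\tag{2.1}$$
If $Z$ is Poisson with moment map $\nu$, then $U(Z)$ is a Hamiltonian reduction and these charts carry the product bracket.

## 3. Codimension estimates and Theorem 1

The next proposition is a quantitative form of the "very good" property. The method is that of Beilinson and Drinfeld [BD, §2.10], adapted to parahorics in [BKV].

**Proposition 3.1.** In $\mathrm{Bun}$:

(a) for $k\ge1$, the locus $h^0(\operatorname{ad}E)=k$ has codimension at least $k+\delta$;

(b) the complement of the regularly stable locus has codimension at least $\delta$.

*Proof.* Let $F$ be a vector bundle on $\mathcal X$ whose local monodromy eigenvalues all have the form $e^{2\pi i\alpha(\theta_x)}$, with $\alpha$ a root. Its pushforward to $X$ has degree at most $\deg F-\operatorname{rk}F\sum\eta_x$. Riemann–Roch gives
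$$-\chi(F)\ge\gamma\operatorname{rk}F-\deg F.\tag{3.1}$$
For a linear group $H$, the stack of $H$-bundles on $\mathcal X$ is smooth of dimension $-\chi(E_H(\mathfrak h))$. The parameter stacks below are countable unions of finite type stacks and map representably to their targets. Their dimensions therefore bound those of their images.

(a) It suffices to show that the pairs $(E,s)$ with $0\ne s\in H^0(\operatorname{ad}E)$ form a stack of dimension at most $n-\gamma r$.

The invariant polynomials of $s$ are constant. Its semisimple part is therefore a section everywhere conjugate to one $t\in\mathfrak t$. This reduces $E$ to the Levi $H=Z_G(t)$, with $s=t+e$ and $e$ nilpotent.

Let $\mathfrak h=\bigoplus\mathfrak h_i$ be the Jacobson–Morozov grading of the generic value of $e$, and let $Q\subset H$ have Lie algebra $\mathfrak h_{\ge0}$. The canonical generic reduction to $Q$ extends over $\mathcal X$, since $H/Q$ is projective. Then $e$ is a section of $E_Q(\mathfrak h_{\ge2})$. We now write subquotients of $\mathfrak g$ for their associated bundles.

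The deformation complex of $(E_Q,e)$ is $\operatorname{ad}e:\mathfrak h_{\ge0}\to\mathfrak h_{\ge2}$. It is generically surjective, so its $\mathbb H^2$ vanishes. These pairs thus form a smooth stack of dimension
$$-\chi(\mathfrak h_0)-\chi(\mathfrak h_1)=n+\chi(F),\qquad F=\mathfrak g/\mathfrak h\oplus\bigoplus_{i\ne0,1}\mathfrak h_i .$$
The map $\operatorname{ad}e:\mathfrak h_1^*=\mathfrak h_{-1}\to\mathfrak h_1$ is generically bijective, so $\deg\mathfrak h_1\ge0$. The bundles $\mathfrak g$ and $\mathfrak h_0$ are self-dual. Hence $\deg F=-\deg\mathfrak h_1\le0$.

The rank $d$ of $F$ is the dimension of the orbit of $t+e$. Every nonzero adjoint orbit has dimension at least $2r$. Also $d\ge\dim\mathfrak g/\mathfrak h\ge2\dim\mathfrak z(\mathfrak h)$. Let $t$ vary in $\mathfrak z(\mathfrak h)$ and apply (3.1). Since $\gamma\ge1$, the total dimension is at most
$$n-\gamma d+d/2\le n-\gamma d/2\le n-\gamma r.$$

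(b) Every proper closed subgroup $H\subset G$ has codimension at least $r$. Indeed, some simple factor, and hence its maximal torus, acts on $G/H$ with finite kernel.

A non-stable torsor has a reduction to a proper parabolic $Q$ with $\deg\mathfrak g/\mathfrak q\le0$. By (3.1), these reductions have dimension $n+\chi(\mathfrak g/\mathfrak q)\le n-\gamma r$.

By (a), it remains to consider torsors with a noncentral automorphism $\sigma$ of finite order. They reduce to $H=Z_G(\sigma)$. The value of $\sigma$ at $x$ lies in the connected group $L_x$, so it lies in a maximal torus containing $\tau_x$. Thus (3.1) applies to the self-dual bundle $\mathfrak g/\mathfrak h$ and gives the same bound. ∎

**Proof of Theorem 1.** Take a connected, smooth, finite type chart $V\to\mathrm{Bun}^+$ and a large effective divisor $D'$ disjoint from $D$. Higgs fields with additional poles along $D'$ form a vector bundle $F^0$ on $V$, and the residue $F^0\to\mathfrak l$ is fibrewise surjective. The polar parts along $D'$ form a bundle $F^1$, with
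$$\operatorname{rk}F^0-\operatorname{rk}F^1=n+\dim\mathfrak l.$$
Actual Higgs fields are cut out in $F^0$ by $\operatorname{rk}F^1$ equations. So each component of a fibre of the residue map has dimension at least $\dim V+n$.

By Serre duality, the fields on $E$ with a given residue form either the empty set or an affine space of dimension $n+h^0(\operatorname{ad}E)$. Where $h^0=0$, they form an affine bundle of rank $n$. By Proposition 3.1, the part of a fibre lying outside the regularly stable locus has dimension at most $\dim V+n-\delta$.

Each fibre is therefore a nonempty complete intersection of the expected dimension, which implies flatness. It is Cohen–Macaulay. Outside codimension $\delta$, it is an affine bundle over an open part of the smooth irreducible stack $\mathrm{Bun}^+$. Hence it is integral, and normal if $\delta\ge2$.

At stable pairs the automorphism groups are finite, so $T^*\mathrm{Bun}^+$ is smooth and symplectic there and the moment map is submersive. By Marsden–Weinstein reduction, the leaves are the connected components of the smooth stacks $\mathcal H^s(\mathbb O)$. Each of these stacks is a nonempty open part of the irreducible stack $\mathcal H(\mathbb O)$, so it is one leaf. The dimension and codimension statements follow from the estimates above. ∎

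**Corollary 3.2.** Let $Z$ be affine, as in §2.

(i) $U(Z)$ is dense in $\mathcal M(Z)$. If $Z$ is integral, so is $\mathcal M(Z)$. If $Z$ is normal and $\delta\ge2$, then $\mathcal M(Z)$ is normal.

(ii) An invariant flat map $Z\to Z'$ gives a flat map $\mathcal M(Z)\to Z'$, compatibly with base change.

(iii) If $\delta\ge2$, then $j_*\mathcal O=\mathcal O$. If $\delta\ge3$, then also $R^1j_*\mathcal O=0$.

*Proof.* The map $\mathcal H(Z)\to[Z/L]$ is flat with the fibres just described. Good moduli spaces preserve integrality, normality and flatness, and commute with base change [Al]. This proves (i) and (ii).

By the depth formula for flat maps, $\mathcal H(Z)$ has depth at least $\delta$ at every point outside the regularly stable locus. Local cohomology with that support vanishes in degrees below $\delta$. The preimage of $U(Z)$ is exactly the part over the regularly stable locus, and pushforward to a good moduli space is exact. This proves (iii). ∎

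Suppose $\delta\ge2$. Then $\mathcal M_{\mathbb O}=\mathcal M(N)$ for $N=\operatorname{Spec}\mathbb C[\mathbb O]$, because $\mathcal M(N)$ is normal, and is finite and birational over $\mathcal M(\overline{\mathbb O})$. Moreover, brackets on $U(Z)$ extend uniquely to $\mathcal M(Z)$.

## 4. Cohomology and Theorem 2

**Lemma 4.1.** Suppose $\delta\ge2$.

(a) $H^1(\mathcal B,\mathbb C)=0$, and $H^2(\mathcal B,\mathbb C)$ is spanned by Chern classes of line bundles. The Chern class map $X^*(L)_{\mathbb C}\to H^2(\mathcal B,\mathbb C)$ is injective. The dimension of its cokernel is the number of simple factors of $G$.

(b) $H^0(\mathcal B,\mathcal O)=\mathbb C$, and $\mathcal B$ has no nonzero closed one-form.

(c) If $\delta\ge3$, then $\mathbb H^2(\mathcal B,\Omega^{\ge1})\to H^2(\mathcal B,\mathbb C)$ is bijective.

*Proof.* (a) By Proposition 3.1 we may compute on $\mathrm{Bun}$. Conjugate the weights into the closed fundamental alcove. The stack $\mathrm{Bun}_I$ of $G$-bundles with Borel reductions along $D$ is a flag bundle both over $\mathrm{Bun}$ and over a component of $\mathrm{Bun}_G$.

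By Atiyah–Bott [AB], that component has $H^1=0$. The determinant line bundles of the simple factors give a basis of its $H^2$. Leray–Hirsch gives $H^1(\mathrm{Bun}_I)=0$ and
$$H^2(\mathrm{Bun}_I)=H^2(\mathrm{Bun}_G)\oplus X^*(T^D)_{\mathbb C}.$$
Hence $H^1(\mathrm{Bun})=0$, and $H^2(\mathrm{Bun})$ is the kernel of restriction to the flag variety of $L$. On $X^*(T^D)_{\mathbb C}$, this restriction is surjective with kernel $X^*(L)_{\mathbb C}$. Finally, line bundles trivial on the fibres descend to $\mathrm{Bun}$, and suitable powers descend to $\mathcal B$.

(b), (c) Let $\overline{\mathcal B}$ be the moduli space of semistable torsors. It is closed in $h^{-1}(0)$, hence projective. It has rational singularities by Boutot's theorem [Bo]. Proposition 3.1 gives
$$H^i(\mathcal B,\mathcal O)=H^i(\mathrm{Bun}^{ss},\mathcal O)=H^i(\overline{\mathcal B},\mathcal O)\qquad(i\le\delta-2).$$
A resolution of $\overline{\mathcal B}$ containing $\mathcal B$ has first Betti number zero by (a). Thus $H^1(\overline{\mathcal B},\mathcal O)=0$. Both assertions now follow from the long exact sequence of $0\to\Omega^{\ge1}\to\Omega^\bullet\to\mathcal O\to0$, since Chern classes lift to $\mathbb H^2(\Omega^{\ge1})$. ∎

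**Proof of Theorem 2.** We may assume $T^D\subset M$. Choose a cocharacter $\lambda$ central in $M$ and positive on $\mathfrak u$, with $\lambda_x=0$ whenever $M_x=L_x$. Put $\theta'=\theta+\varepsilon\lambda$ for a small rational $\varepsilon>0$.

The parahoric of $\theta'$ is the preimage of $P$, and its reductive quotient is $M$. We changed only weights with $\eta_x=0$, so $\gamma(\theta')\ge\gamma(\theta)$.

The degree in the definition of stability is the parabolic degree of a quotient of the filtered adjoint bundle. Passing to $\theta'$ shifts the filtration indices by $O(\varepsilon)$. It therefore changes that degree by $O(\varepsilon)$, uniformly in the torsor and the reduction. For $\theta$ the degrees lie in $|\Gamma|^{-1}\mathbb Z$. Hence, for small $\varepsilon$,
$$\theta\text{-stable}\Rightarrow\theta'\text{-stable},\qquad \theta'\text{-semistable}\Rightarrow\theta\text{-semistable}.$$

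Define $\widetilde{\mathcal M}=\mathcal M_{\theta'}(\mathfrak z\times N_M)$. The family $\widetilde{\mathcal L}$ is its open part where the $\theta$-torsor is regularly stable and the Levi residue lies in $\mathfrak z+\mathbb O_M$. Lemma 2.1 and Corollary 3.2 give the first assertion.

(a) The forgetful map exists by the second implication above. It is projective because source and target are projective over $\mathbf A\times\mathfrak z$. Over $\theta$-stable pairs, it is the base change of $\widetilde Z\to\mathfrak l\times\mathfrak z$.

The boundary of $\mathbb O_M$ contributes nothing over the two orbits in the statement, for dimension reasons. Over these orbits, the local map is respectively an isomorphism and a finite étale cover of Springer degree [KZ, §2]. The symplectic forms agree on a dense open set by [KZ, Theorem B] and Theorem 1, hence everywhere.

(b) Let $\mathcal B_P\to\mathcal B$ be the bundle of $P$-reductions. Its complement in $\mathrm{Bun}_{\theta'}$ has codimension at least two. By Theorem 1 and the product charts, the same holds for $\widetilde{\mathcal L}_m$ in the smooth stack $\mathcal H^s_{\theta'}(m+\mathbb O_M)$. Restriction is thus bijective on $H^2$, and [KZ, Theorem C] gives the period formula.

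The fibres of $Y\to\mathcal B_P$ are homotopy equivalent to $\mathbb O_M$, which is connected with finite fundamental group. By the Leray sequence, $H^2(\mathcal B_P,\mathbb C)\to H^2(Y,\mathbb C)$ is injective. Lemma 4.1(a) for $\theta'$ now proves injectivity of the period map. ∎

## 5. Classification of infinitesimal deformations

From now on $\mathfrak g$ is simple and $\delta\ge3$. In §§5–6, $S$ is finite-dimensional. Put $R=\mathbb C[\mathbb O]$, $N=\operatorname{Spec}R$ and $U=U(N)$.

We use the following theorem of Namikawa and Losev ([N2]; [Lo, §§2.4, 4.3–4.4]).

> The graded Poisson algebra $R$ has a graded deformation $\mathcal R$ over a positively graded polynomial ring $\mathbb C[\Delta]$, from which every graded deformation is pulled back along a unique graded homomorphism. For the birationally rigid datum of $\mathbb O$, one has $\mathfrak z(\mathfrak l)\times\Delta=\mathfrak z/W$ and $\mathfrak z(\mathfrak l)\times\operatorname{Spec}\mathcal R=\mathcal Z$.

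The Hamiltonian action of $L$ on $\widetilde Z$ descends to $\mathcal Z$. Indeed, the comoment map $[\mathfrak l,\mathfrak l]\to R_1$ lifts uniquely to any central extension, so $W$ preserves its lift. The factor $\mathfrak z(\mathfrak l)$ shifts the moment map.

The map $\mathcal Z\to\mathfrak l\times\mathfrak z/W$ is finite by graded Nakayama. The normal variety $\mathcal M$ has a $\mathbb G_m$-linearized ample line bundle. By §2 and Corollary 3.2, the mass family is therefore a conical deformation of the Hitchin system.

We need the local theorem with parameters of degree zero.

**Lemma 5.1.** Let $B$ be a smooth $\mathbb C$-algebra in degree zero. Let $C$ be a flat graded Poisson $B\otimes S$-algebra with $C/S_+C=B\otimes R$.

(i) Every $B\otimes S$-linear Poisson derivation of $C$ of degree zero that vanishes modulo $S_+$ is zero. The deformation $C$ has no nontrivial automorphisms.

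(ii) There is a unique graded map $u:\mathbb C[\Delta]\to B\otimes S$ such that $C\cong(B\otimes S)\otimes_u\mathcal R$ as deformations.

*Proof.* (i) Filter by the ideals $S_{\ge k}$. The leading term of such a derivation, or of an automorphism minus the identity, has components that are Poisson derivations of $R$ of negative degree.

A derivation of negative degree sends $R_1$ to constants, so it kills $\{R_1,R_1\}$. This space contains the image of $[\mathfrak l,\mathfrak l]$, which generates $\mathbb C[\overline{\mathbb O}]$. That ring has the same fraction field as $R$, so the derivation vanishes.

(ii) Let $T_k$ be the space of deformations of $R$ over $\mathbb C[\epsilon]/\epsilon^2$, with $\deg\epsilon=k$. By universality, $T_k$ is dual to the space of degree $k$ generators of $\mathbb C[\Delta]$.

It is also the middle cohomology of a complex $K^1\to K^2\to K^3$. Here $K^2$ consists of homogeneous perturbations of the product and bracket, $K^1$ consists of changes of linear splitting, and the last map gives the linearized Poisson algebra axioms.

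Each $K^i$ is a product of finite-dimensional spaces, and each component of a differential involves finitely many factors. So $K^\bullet$ is the dual of a complex $K_\bullet$. The corresponding complex for $B$-linear deformations of $B\otimes R$ is $\operatorname{Hom}_{\mathbb C}(K_\bullet,B)$. Since $T_k$ is finite-dimensional, its middle cohomology is $B\otimes T_k$.

Now induct on the top degree $k$ of $S$. Modulo $S_k$ there is a unique classifying map, and the isomorphism is unique by (i). The map lifts because $\mathbb C[\Delta]$ is polynomial. Its lifts form a torsor under $B\otimes S_k\otimes T_k$. So do the isomorphism classes of lifts of the deformation, since the difference of two lifted products and brackets is a cocycle. Pullback is a map of these torsors, hence bijective. ∎

For a graded map $u:\mathbb C[\Delta]\to S$, put $R_u=S\otimes_u\mathcal R$. Let $\mathcal A^u$ be the sheaf of algebras on $\mathcal B$ defining $U(\operatorname{Spec}R_u)$. On a chart $\operatorname{Spec}B$ with étale coordinates $q_i$, it is
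$$(B\otimes R_u)[p_1,\dots,p_n],\qquad \{p_i,q_j\}=\delta_{ij},$$
with the product bracket.

We twist $\mathcal A^u$ as one twists a cotangent bundle [BB, §2]. A closed two-form $F$ with coefficients in $S_1$ changes the bracket by setting $\{p_i,p_j\}=F_{ij}$. A one-form $\alpha$ with coefficients in $S_1$ gives the translation $p_i\mapsto p_i+\alpha_i$, which changes $F$ by $d\alpha$. Gluing along a Čech cocycle $(\alpha_{ab},F_a)$ therefore defines a deformation $\mathcal A^{u,\beta}$ for each
$$\beta\in S_1\otimes\mathbb H^2(\mathcal B,\Omega^{\ge1}).$$

**Proposition 5.2.** Every graded Poisson deformation of $U$ over $S$ is isomorphic to $\mathcal A^{u,\beta}$ for a unique pair $(u,\beta)$. It has no nontrivial automorphisms.

*Proof.* The map $U\to\mathcal B$ is affine and $\mathbb G_m$-invariant. A deformation is thus a sheaf $\mathcal A$ of nonnegatively graded algebras on $\mathcal B$. Since $S_+$ has positive degree, $\mathcal A_0=\mathcal O_{\mathcal B}$. Functions on $\mathcal B$ commute for degree reasons. Let $\mathcal C\subset\mathcal A$ be their Poisson centralizer.

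*Step 1: the centralizer determines $u$.* On a product chart $\operatorname{Spec}B$, lift the momenta to elements $p_i$ of degree one. Then $\{p_i,q_j\}=\delta_{ij}$, because degree zero is undeformed.

The derivations $\{-,q_j\}$ commute. They lower the degree, so they are locally nilpotent. Their common kernel is the algebra $C$ of sections of $\mathcal C$. Taylor's formula gives
$$\mathcal A(\operatorname{Spec}B)=C[p_1,\dots,p_n].$$
Hence $C$ is flat over $S$ and $C/S_+C=B\otimes R$. Lifting a homogeneous basis of $R$ shows that $C$ is free over $B\otimes S$. Lemma 5.1 gives a map $u_B:\mathbb C[\Delta]\to B\otimes S$.

By (2.1), a change of chart acts on $B\otimes R$ by a point of $(L/Z(G))(B)$. This action lifts to $B\otimes\mathcal R$ over $B\otimes\mathbb C[\Delta]$, so it does not change $u_B$. The maps $u_B$ therefore glue. Since $H^0(\mathcal B,\mathcal O)=\mathbb C$, they come from one map $u:\mathbb C[\Delta]\to S$.

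The local isomorphisms are unique, so they also glue. They identify $\mathcal C$ with the centralizer $\mathcal C^u\subset\mathcal A^u$.

*Step 2: the remaining brackets.* On $C=B\otimes R_u$, the difference $\{p_i,-\}-\partial/\partial q_i$ is a $B\otimes S$-linear Poisson derivation of degree zero that vanishes modulo $S_+$. It is zero by Lemma 5.1(i). Thus $p_i$ commutes with $R_u$.

The element $F_{ij}=\{p_i,p_j\}$ has degree one and vanishes modulo $S_+$, so it lies in $S_1\otimes B$. The Jacobi identity says that the two-form $F$ is closed.

*Step 3: gluing.* Consider the local graded $S$-algebra isomorphisms $\psi:\mathcal A^u\to\mathcal A$ that extend $\mathcal C^u\cong\mathcal C$ and reduce to the identity. They correspond to choices of the lifts $p_i$, so they form a torsor under $S_1\otimes\Omega^1$.

By Step 2, the bracket transported by $\psi$ differs from that of $\mathcal A^u$ by a closed two-form $F(\psi)$. Moreover $F(\psi+\alpha)=F(\psi)+d\alpha$. Torsors equipped with such a map $F$ are classified by $S_1\otimes\mathbb H^2(\Omega^{\ge1})$. This gives an invariant $\beta$, and by construction $\mathcal A\cong\mathcal A^{u,\beta}$.

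An automorphism fixes $\mathcal C$ by Lemma 5.1(i). It is therefore translation by a global closed one-form, which vanishes by Lemma 4.1(b). ∎

**Proof of Theorem 3(a).** Restriction from $\mathcal M_{\mathbb O}$ to $U$ is an equivalence on deformations, by the standard depth argument (compare [N1]). Indeed, by Corollary 3.2(iii) and induction on the length of $S$, the sheaf $j_*\mathcal O_{U_S}$ of a deformation $U_S$ is flat over $S$ and reduces to $\mathcal O_{\mathcal M_{\mathbb O}}$. The same induction shows that it is the only such extension. Brackets, isomorphisms and the group action extend by applying $j_*$.

By Lemma 4.1,
$$\mathbb H^2(\mathcal B,\Omega^{\ge1})=X^*(L)_{\mathbb C}\oplus\mathbb C\kappa,$$
where $\kappa$ is the class of a determinant line bundle, corrected by a character so that it descends. Write $\beta=\chi+\hbar\kappa$.

By (2.1), shifting the moment map by $\chi\in X^*(L)_{\mathbb C}=\mathfrak z(\mathfrak l)$ adds the cocycle $\langle\chi,da\,a^{-1}\rangle$ to the transitions. This is the twist by $\chi$. Thus $\mathcal A^{u,\chi}$ is the pullback of the mass family along
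$$\mathbf m=(\chi,u):\operatorname{Spec}S\to\mathfrak z(\mathfrak l)\times\Delta=\mathfrak z/W.$$
Proposition 5.2 completes the proof. ∎

## 6. The obstruction to extending the Hitchin map

Let $\mathcal M_0$ be the moduli space with zero residue. It is integral, projective over $\mathbf A$, and contains $T^*\mathcal B$ as a dense open set.

The components of $h$ Poisson commute on it [Hi, BKV]. Hitchin's proof applies on $\mathcal X$: on the cotangent bundle of the space of $\bar\partial$-operators, these functions depend only on the momentum $\varphi$.

**Lemma 6.1.** Some component $f$ of $h$ is nonconstant on $\mathcal M_0$. For such an $f$, the vector field $v=\{f,-\}$ does not lift to any ample line bundle on $\mathcal M_0$.

*Proof.* *Nonconstancy.* This is the argument of Laumon and Ginzburg [Gi]. With $\Phi$ the set of roots, Riemann–Roch gives $n\ge\gamma|\Phi|+(g-1)\operatorname{rk}G>0$.

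A nilpotent cotangent vector $\varphi$ lies in the nilradical of its canonical parabolic reduction $E_Q$. It therefore annihilates the image of the differential of $\mathrm{Bun}_Q(\mathcal X)\to\mathrm{Bun}_G(\mathcal X)$. By generic smoothness, for very general $E$ this differential is surjective at every parabolic reduction. Such an $E$ has no nonzero nilpotent cotangent vector. So $h$ is nonconstant.

*A lift forces a zero on every fibre.* Suppose $v$ lifts to an ample bundle $\Lambda$. Since $v(h)=0$, both $v$ and its lift restrict to each nonempty fibre $F$ of $h$. Embed $F$ in projective space by a power of $\Lambda$. The lift acts linearly on sections, so $v|_F$ is the restriction of a linear vector field tangent to $F$.

The Zariski closure of its flow is a connected commutative linear group. By Borel's fixed point theorem, $v$ has a zero on $F$. Hence $f$ takes infinitely many values on the zeros of $v$.

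*There are only finitely many such values.* Present a finite type open part of $\mathrm{Bun}$ as $[V/H]$, with $V$ smooth and $H$ linear. Choose it so that the semistable stack is open in $[\mu^{-1}(0)/H]$, where $\mu:T^*V\to\mathfrak h^*$ is the moment map. The bracket on $\mathcal M_0$ is the reduced bracket, since the two agree on $T^*\mathcal B$.

Let $y\in\mathcal M_0$ be a zero of $v$. Let $z$ be a point above $y$ whose orbit is closed in the semistable locus. Its stabilizer $H_z$ is reductive and acts on the symplectic vector space
$$\Sigma=T_z\mu^{-1}(0)/\mathfrak hz=(\mathfrak hz)^\perp/\mathfrak hz.$$
Let $w\in\Sigma^{H_z}$ be the vector dual to $df_z$. For every function $f'$ near $y$, we have $df'_z(w)=\pm\{f,f'\}(y)=0$.

Pushforward to the good moduli space is exact. Applying it to $I\to I/I^2$, where $I$ is the ideal of the orbit, shows that every invariant covector on $\Sigma$ has the form $df'_z$. By reductivity, $w=0$.

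Thus $df$ vanishes on $T_z\mu^{-1}(0)$. Stratify the semistable part of $\mu^{-1}(0)$ into finitely many smooth varieties. Then $f(y)$ is a critical value of $f$ on one of them, and there are finitely many such values. This is a contradiction. ∎

**Proof of Theorem 3(b).** The Hitchin map extends to the mass family. Conversely, suppose it extends to a deformation with $\hbar\ne0$. Since $\hbar\in S_1$, we may pass to a quotient $S=\mathbb C[\epsilon]/\epsilon^2$ in which $\deg\epsilon=1$ and $\hbar=\epsilon$.

Let $f$ be as in Lemma 6.1, regarded as a function on $U$. A one-form $\alpha=\sum\alpha_i\,dq_i$ defines the derivation $\xi_\alpha=\sum\alpha_i\{-,q_i\}$. We obtain a linear map
$$o_f:\mathbb H^2(\mathcal B,\Omega^{\ge1})\to H^1(U,\mathcal O),\qquad [(\alpha_{ab},F_a)]\mapsto[\xi_{\alpha_{ab}}f].$$
The function $f$ lifts to $\mathcal A^u$. In $\mathcal A^{u,\epsilon\beta}$, its local lifts differ by $\epsilon\xi_{\alpha_{ab}}f$. So $f$ lifts to $\mathcal A^{u,\epsilon\beta}$ exactly when $o_f(\beta)=0$.

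The mass family shows that $o_f$ kills $X^*(L)_{\mathbb C}$. Our hypothesis then shows that it kills $\kappa$. Hence $o_f=0$.

The vertex of $N$ gives a closed Poisson subvariety $T^*\mathcal B\subset U$. An ample bundle $\Lambda$ on $\mathcal M_0$ restricts on the vector bundle $T^*\mathcal B$ to the pullback of a line bundle on $\mathcal B$, with transition functions $g_{ab}$. Since $o_f=0$, the cocycle $v(g_{ab})/g_{ab}$ is a coboundary on $T^*\mathcal B$.

This says that $v$ lifts to $\Lambda|_{T^*\mathcal B}$. The lift extends over $\mathcal M_0$ by Corollary 3.2(iii), contradicting Lemma 6.1. ∎

## 7. From infinitesimal to global deformations

We algebraize using the $\mathbb G_m$-action, following an idea of Namikawa [N1].

**Proof of Theorem 3(c).** Let $\mathcal Y$ be a conical deformation of the Hitchin system over $S$, and put $I=S_+$. Parts (a) and (b) give unique compatible graded maps $\mathbb C[\mathfrak z]^W\to S/I^k$. Each graded piece of $S/I^k$ stabilizes, so these come from a unique graded map to $S$.

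Let $\mathcal Y'$ be the pullback of the mass family. We have isomorphisms $\mathcal Y\cong\mathcal Y'$ modulo each $I^k$. They are compatible because they are unique.

Put $J=\mathbb C[\mathbf A\times\mathbf A]\otimes S$, and embed $\mathcal Y\times_S\mathcal Y'$ equivariantly in a projective space over $J$. By Grothendieck's existence theorem, the graphs of our isomorphisms come from a closed subscheme over the $I$-adic completion $\widehat J$.

Each equation of this subscheme is a convergent sum of its weight components. These have coefficients in $J$, and they vanish on every graph by equivariance. They define an invariant closed subscheme $\Xi\subset\mathcal Y\times_S\mathcal Y'$ whose reductions modulo $I^k$ are the given graphs.

The image of $\Xi$ in $\operatorname{Spec}J$ is a closed cone. Over the vertex of $\operatorname{Spec}S$, it lies in the diagonal of $\mathbf A\times\mathbf A$. By graded Nakayama, it is finite over $\mathbf A\times\operatorname{Spec}S$ under either projection. Hence $\Xi\to\mathcal Y$ and $\Xi\to\mathcal Y'$ are proper. They are isomorphisms modulo every $I^k$, so they are isomorphisms over neighbourhoods of the central fibres.

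Every nonempty closed invariant subset of $\mathcal Y$ or $\mathcal Y'$ meets the central fibre, since its image in $\mathbf A\times\operatorname{Spec}S$ is a nonempty closed cone. Both projections are therefore isomorphisms everywhere.

Finally, the difference of the two brackets vanishes modulo every $I^k$. Its support is closed, invariant and disjoint from the central fibre, hence empty. ∎

## 8. Consequences for sheets

**Corollary 8.1.** Under the hypotheses of Theorem 3, the completed Kydonakis–Zhao family $\widetilde{\mathcal M}\to\mathfrak z$ is the universal conical deformation of its central Hitchin system if and only if $\mathbb O_M$ is birationally rigid. In particular, it is universal for every sheet datum.

*Proof.* Apply Theorem 3 to the weights $\theta'$ and the orbit $\mathbb O_M$. If this orbit is birationally rigid, the local family is $\mathfrak z\times N_M$. Otherwise the universal base comes from the centre of a strictly smaller Levi, so it has larger dimension than $\mathfrak z$. The orbit in a sheet datum is rigid, hence birationally rigid. ∎

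Different sheets through $\mathbb O$ need not give deformations of the same Hitchin system. In the following examples, take $g\ge2$ and one hyperspecial point.

**Type $D_5$.** Two families through $\mathbb O=[3^2,1^4]$ are studied in [KZ, §7.4]. The datum $(\mathfrak{gl}_2\oplus\mathfrak{so}_6,0)$ has Springer degree one. Therefore the universal base for $\mathcal M_{\mathbb O}$ is $\mathbb C/\{\pm1\}$. Every conical deformation is pulled back from the family with residue polynomial $t^6(t^2-b^2)^2$. The other datum has degree two, and its family deforms a generically two-to-one cover of $\mathcal M_{\mathbb O}$.

**Type $C_3$.** The ten-dimensional orbit $\mathbb O=[2^2,1^2]\subset\mathfrak{sp}_6$ is Richardson for the stabilizer of a line, so it lies in a sheet of rank one. The other maximal parabolics have $2\dim G/P$ equal to $12$ or $14$. Hence this is the only way to induce $\mathbb O$ from a proper Levi.

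The Springer degree is two, since an element $ab\in\mathbb O\subset\operatorname{Sym}^2\mathbb C^6$ has the two compatible lines $\mathbb Ca$ and $\mathbb Cb$. Thus $\mathbb O$ is birationally rigid. Although its sheet has a mass parameter, every conical deformation of the Hitchin system $\mathcal M_{\mathbb O}$ is trivial.
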